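\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gw}{\omega}
\newcommand{\baire}{\gw^\gw}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cov}{\mathtt{cov}}
\newcommand{\non}{\mathtt{non}}
\newcommand{\rest}{\mathord{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Borel cardinal invariants and the approachability ideal\footnote{2020 AMS subject classification 03E17, 03E04, 03E35}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
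We construct a Borel $\sigma$-ideal $I$ such that the inequality $\fb<\non(I)$ is equiconsistent with a greatly Mahlo cardinal and implies $\fb=\aleph_2$. So models of $\fc=\aleph_2$ do not suffice to compare two Borel cardinal invariants, even below $\aleph_\gw$. The value $\aleph_2$ is the only exception: if $\fb\neq\aleph_2$, then every Borel inequality $\fb<\fy$ passes to an inner model of $\fc=\aleph_2$. We also show that the duality between covering and uniformity of Borel ideals can fail by an arbitrarily large margin.
\end{abstract}

\section{Introduction}

To compare two cardinal invariants of the continuum, one normally tries to make one of them $\aleph_1$ and the other $\aleph_2$. Zapletal \cite{z:memoir, z:book} turned this practice into a theory. For many invariants $\fy$ he found a single countable support iteration such that every forceable inequality $\mathfrak{x}<\fy$, with $\mathfrak{x}$ tame, holds after that iteration. The duality theorems of Shelah and Zapletal \cite{sz:duality} rest on the same idea: a provable inequality is analysed through its truth in one model of $\fc=\aleph_2$. The question behind this work is whether such models are always enough, at least for invariants with simple definitions.

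A \emph{Borel invariant} is given by a Borel relation $R\subset\baire\times\baire$ with domain $\baire$. Its value is the least size of a set $Y$ such that $\forall x\ \exists y\in Y\ x\mathrel{R}y$. A $\sigma$-ideal is \emph{Borel} if the vertical sections of some Borel set $\sigma$-generate it. The covering number and the uniformity of such an ideal are Borel invariants.

Singular cardinals give one known obstruction. The covering number of the null ideal can have countable cofinality \cite{shelah:null}. It then differs from the least size of a family of null sets such that every countable set lies in one of them, although the two invariants agree whenever they are below $\aleph_\gw$. So the question concerns values below $\aleph_\gw$. In Shelah's models of $\fd<\mathfrak{a}$ \cite{shelah:template} the smaller cardinal is at least $\aleph_2$, but the definition of $\mathfrak{a}$ is not of the above form. We show that the answer is negative already for Borel invariants, and with the bounding number on the smaller side.

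\begin{theorem}
\label{t1}
There is a Borel $\sigma$-ideal $I$ with the following properties.
\begin{enumerate}
\item ZFC proves that $\fb\leq\non(I)$, and that equality holds unless $\fb=\aleph_2$.
\item The inequality $\fb<\non(I)$ is equiconsistent with the existence of a cardinal $\kappa$ which is $\kappa^+$-Mahlo, that is, greatly Mahlo.
\end{enumerate}
\end{theorem}

\noindent Thus $\fb=\non(I)$ is a theorem of ZFC+$\fc\leq\aleph_2$. It fails in a model of $\fc=\aleph_3$. No other value of $\fb$ can behave in this way:

\begin{theorem}
\label{t2}
Suppose that $\fy$ is a Borel invariant, $\fb<\fy$, and $\fb\neq\aleph_2$. Then some inner model of ZFC satisfies $\fb=\aleph_1<\fy=\fc=\aleph_2$.
\end{theorem}

The theorems of \cite{sz:duality} say that certain provable inequalities between covering numbers can be dualized, with a bounded error, to inequalities between uniformities. The last result, which is much easier than the first, shows that there is no such theorem for arbitrary Borel ideals.

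\begin{theorem}
\label{t3}
There is a Borel $\sigma$-ideal $J$, $\sigma$-generated by compact sets, such that ZFC proves $\cov(J)=\fd$ and $\non(J)=\aleph_1$.
\end{theorem}

\noindent The ideal of bounded subsets of $\baire$ has the same covering number as $J$, while its uniformity $\fb$ can be arbitrarily large.

The proofs of Theorems~\ref{t1} and~\ref{t2} turn on the approachability ideal of pcf theory. By a theorem of Shelah, every regular $\kappa\geq\aleph_3$ carries a stationary set of approachable points of cofinality $\gw_1$. Mitchell \cite{mitchell} showed that this can fail at $\aleph_2$. The ideal $I$ is designed to detect that failure. For the detection to succeed we must specialize trees of size $\aleph_2$ and code sets of size $\aleph_2$ by reals, while keeping $\fb=\aleph_2$ and creating no stationary set of approachable points. For the last task we prove that Mitchell's conclusion persists in every Y-c.c.\ extension of his model. The closest earlier results are the preservation theorem of Gitik and Krueger \cite{gitik-krueger} for centered forcing, and the model of Mohammadpour and Veli\v ckovi\'c \cite{mv} with indestructible guessing models. The results taken from the literature are stated as Facts.

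Our notation is that of \cite{jech}. Reals are elements of $\baire$, and $\leq$ and $\leq^*$ denote pointwise and eventual domination. A set of reals is bounded if it has a $\leq^*$-upper bound. A tree is special if it has a coloring by natural numbers in which distinct comparable nodes get distinct colors. The letter $\theta$ denotes a sufficiently large regular cardinal.

\section{The ideal and its uniformity}

We need two coding devices. First, fix a Borel map from $2^\gw$ onto the set of all finite and infinite sequences of reals. For a real $x$, let $e(x)$ be the range of the sequence assigned to $\langle x(n)\bmod 2:n\in\gw\rangle$, and write $y\lhd x$ for $y\in e(x)$. For every countable set $a$ of reals and every real $f$ there is a real $x\geq f$ with $e(x)=a$.

Second, use a universal set to let each real $r$ code ${\bf\Sigma}^0_3$ sets $U_{knm}\subset\baire$ for $k\in 3$ and $n,m\in\gw$. Let $F_r(x)(n)$ be the least $m$ with $x\in U_{0nm}$, or zero if there is none. Define $G_r(x)\in\gw$ from the sets $U_{10m}$ and $H_r(x)\in\baire$ from the sets $U_{2nm}$ in the same way. These values are Borel functions of the pair $r,x$, and every constant function is of the form $F_r$. Moreover, if all subsets of a set $Y$ of reals are relatively ${\bf\Sigma}^0_3$, then any functions $F,H:Y\to\baire$ and $G:Y\to\gw$ are the restrictions of $F_r, H_r$ and $G_r$ for a single $r$.

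\begin{definition}
A real $x$ is a \emph{stack} if $\lhd$ is a strict linear order on $e(x)$ and $e(y)\subset e(x)$ for all $y\lhd x$. The stack is \emph{wellfounded} if this order is a wellorder. It is \emph{$F$-closed}, for a function $F$, if $e(x)\neq\emptyset$ and for every $y\lhd x$ there is $z\lhd x$ with $z\not\leq^*F(y)$. It is \emph{$r$-regular} if it is $F_r$-closed and $e(H_r(x))$ is not a nonempty subset of $e(x)$ without a $\lhd$-least element.
\end{definition}

The last clause is a Borel substitute for wellfoundedness. Note that the wellfounded stacks form a tree under $\lhd$, in which every node has countably many predecessors.

\begin{definition}
Let $B_r$ be the set of all reals $x$ such that $G_r(y)\neq G_r(z)$ whenever $y\lhd z$ are $r$-regular stacks in $e(x)$. Let $I$ be the $\sigma$-ideal generated by the sets $B_r$ for $r\in\baire$.
\end{definition}

All quantifiers in these definitions range over enumerated countable sets. So the relation $x\in B_r$ is Borel, and $I$ is a Borel $\sigma$-ideal.

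\begin{lemma}
\label{lower}
Every set of fewer than $\fb$ reals belongs to $I$.
\end{lemma}

\begin{proof}
Let $|X|<\fb$. Choose $r$ so that $F_r$ is constant and its value bounds the set $\{z:\exists x\in X\ \exists y\ z\lhd y\lhd x\}$. If $x\in X$, then no element of $e(x)$ is an $F_r$-closed stack. Thus $X\subset B_r$.
\end{proof}

A \emph{long stack} is a sequence $\langle y_i:i\in\gw_1\rangle$ of reals with $e(y_i)=\{y_j:j<i\}$ for all $i$. Its terms are distinct. Indeed, if $j$ were the least index such that $y_j$ occurs again later, then $y_j\in e(y_j)$, so $y_j$ would also occur earlier. It follows that each $y_i$ is a wellfounded stack. The long stack is \emph{$F$-closed} if for every $i$ there is $j$ with $y_j\not\leq^*F(y_i)$.

\begin{lemma}
\label{long}
Only countably many terms of an $F_r$-closed long stack belong to $B_r$. Consequently, $\baire\notin I$.
\end{lemma}

\begin{proof}
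The stack $y_\gd$ is $F_r$-closed for club many $\gd\in\gw_1$. These stacks are wellfounded, so they are $r$-regular. Two of them have the same $G_r$-value, and then no later term is in $B_r$.

Given reals $r_n$ for $n\in\gw$, build a long stack by recursion so that $y_i\not\leq^*F_{r_n}(y_j)$ for all $j<i$ and all $n$. One of its terms lies outside $\bigcup_nB_{r_n}$.
\end{proof}

To get a small positive set we must prepare the long stacks before the reals $r_n$ are known. This is where approachability enters.

\begin{definition}
Let $\kappa>\gw_1$ be regular and let $\vec a=\langle a_\xi:\xi\in\kappa\rangle$ be a sequence of countable subsets of $\kappa$. An ordinal $\gb\in\kappa$ is \emph{approachable} by $\vec a$ if it has a cofinal subset of ordertype $\gw_1$ whose proper initial segments all belong to $\{a_\xi:\xi\in\gb\}$. Call $\kappa$ \emph{partly approachable} if for some $\vec a$ the set of approachable ordinals is stationary.
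\end{definition}

In the usual notation, this says that the ideal $I[\kappa]$ contains a stationary set of ordinals of cofinality $\gw_1$.

\begin{fact}
\label{shelah}
(Shelah)
\begin{enumerate}
\item Every regular cardinal $\kappa\geq\aleph_3$ is partly approachable \cite[Section 1]{shelah:advances}.
\item If it is consistent that $\gw_2$ is not partly approachable, then it is consistent that some $\kappa$ is $\kappa^+$-Mahlo \cite[Theorem 13]{mitchell:weak}.
\end{enumerate}
\end{fact}

\begin{lemma}
\label{guess}
Suppose that $\kappa=\gw_1$ or that $\kappa$ is partly approachable. There is a family $\cC$ of at most $\kappa$ many subsets of $\kappa$ of ordertype $\gw_1$ with the following property. For every $\phi:[\kappa]^{\leq\aleph_0}\to\kappa$ there is $c\in\cC$ such that $\phi(a)<\sup c$ for all proper initial segments $a$ of $c$.
\end{lemma}

\begin{proof}
If $\kappa=\gw_1$, let $\cC=\{\gw_1\}$. Otherwise fix $\vec a$ with stationarily many approachable ordinals, and put in $\cC$ one witness for each of them. Given $\phi$, one of these ordinals is closed under the map $\xi\mapsto\phi(a_\xi)$, and its witness works.
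\end{proof}

\begin{lemma}
\label{upper}
If $\fb=\aleph_1$ or $\fb$ is partly approachable, then $\non(I)=\fb$.
\end{lemma}

\begin{proof}
Let $\kappa=\fb$, let $\langle f_\ga:\ga\in\kappa\rangle$ be $\leq^*$-increasing and unbounded, and let $\cC$ be as in Lemma~\ref{guess}. For countable sets $a\subset\kappa$ choose reals $x_a$, by recursion on the ordertype of $a$, so that
\[e(x_a)=\{x_b:b\text{ is a proper initial segment of }a\},\]
and so that $x_a\geq f_{\max a}$ if $a$ has a largest element. The proper initial segments of each $c\in\cC$ then index a long stack. Let $X$ be the set of all terms of these long stacks, so that $|X|\leq\kappa$.

Let reals $r_n$ for $n\in\gw$ be given. Choose $\phi(a)\in\kappa$ so that $f_{\phi(a)}\not\leq^*F_{r_n}(x_a)$ for all $n$, and find $c\in\cC$ for this function $\phi$. For each proper initial segment $a$ of $c$ there is $\ga\in c$ above $\phi(a)$, and then $x_{c\cap(\ga+1)}\not\leq^*F_{r_n}(x_a)$. So the long stack along $c$ is $F_{r_n}$-closed for every $n$. By Lemma~\ref{long}, $X\not\subset\bigcup_nB_{r_n}$. Thus $\non(I)\leq\fb$, and Lemma~\ref{lower} gives the equality.
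\end{proof}

The next lemma is a partial converse. It lists what has to be forced.

\begin{lemma}
\label{list}
Suppose that
\begin{enumerate}
\item $\fb=\aleph_2$,
\item $\gw_2$ is not partly approachable,
\item every tree of size $\leq\aleph_2$ without uncountable chains is special,
\item every subset of a set of $\aleph_2$ reals is relatively ${\bf\Sigma}^0_3$.
\end{enumerate}
Then $\non(I)>\aleph_2$.
\end{lemma}

\begin{proof}
Let $Y$ be a set of $\aleph_2$ reals. We will find $r$ with $Y\subset B_r$. After enlarging $Y$ we may assume that $e(x)\subset Y$ for all $x\in Y$. Fix a bijection $\rho:Y\to\gw_2$ and define a sequence $\vec a$ by
\[a_{\rho(x)}=\{\rho(y):y\lhd x\text{ and }\rho(y)>\rho(z)\text{ for all }z\lhd y\}.\]
By (2) there is a club $C\subset\gw_2$ containing no ordinal approachable by $\vec a$. We may assume that $\sup a_\xi<\gb$ whenever $\xi<\gb$ and $\gb\in C$. By (1), for each $y\in Y$ there is a real $F(y)$ bounding the set
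\[\{z\in Y:\rho(z)\leq\min(C\setminus(\rho(y)+1))\}.\]
Let $T$ be the tree of all wellfounded $F$-closed stacks in $Y$.

We claim that $T$ has no uncountable chain. Otherwise the $\lhd$-predecessors of the elements of such a chain form an $F$-closed long stack $\langle y_i:i\in\gw_1\rangle$ in $Y$. By the choice of $F$, for every $i$ there are $j$ and $\gamma\in C$ such that $\rho(y_i)<\gamma<\rho(y_j)$. So $\gb=\sup_i\rho(y_i)$ belongs to $C$, and $\rho(y_i)<\gb$ for all $i$. Consider the set of record values
\[c=\{\rho(y_i):\rho(y_i)>\rho(y_j)\text{ for all }j<i\}.\]
If $\gamma<\gb$ and $i$ is least with $\rho(y_i)\geq\gamma$, then $\rho(y_i)\in c$ and $c\cap\gamma=a_{\rho(y_i)}$. Thus $c$ is cofinal in $\gb$, and its proper initial segments are in $\{a_\xi:\xi\in\gb\}$. If $c$ were countable, it would equal $a_{\rho(y_i)}$ for all large $i$, and so it would be bounded in $\gb$. Hence $c$ has ordertype $\gw_1$ and $\gb$ is approachable, contrary to $\gb\in C$.

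By (3) there is $G:Y\to\gw$ which specializes $T$. Choose $H:Y\to\baire$ so that for each illfounded stack $x\in Y$, the set $e(H(x))$ is a nonempty subset of $e(x)$ without a least element. By (4) there is $r$ such that $F_r, G_r, H_r$ extend $F,G,H$. Every $r$-regular stack in $Y$ belongs to $T$, and therefore $Y\subset B_r$.
\end{proof}

\section{The forcings associated with the ideal}

Items (3) and (4) of Lemma~\ref{list} follow from Martin's Axiom for $\aleph_2$ dense sets, but that axiom makes $\fb$ too large. We need posets for these two tasks which keep an unbounded $\gw_2$-sequence unbounded. With item (2) in mind, they should also have the following property.

\begin{definition}
\cite{cz:ycc} A poset $P$ is \emph{Y-c.c.}\ if for every countable $M\prec H_\theta$ containing $P$ and every $q\in P$, there is a filter $\mathcal F\in M$ on the completion $RO(P)$ which contains every element of $RO(P)\cap M$ above $q$.
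\end{definition}

For a tree $T$, let $P(T)$ be the poset of finite partial specializing functions on $T$, ordered by extension.

\begin{fact}
\label{ycc}
(Chodounsk\'y and Zapletal \cite{cz:ycc}) Every $\sigma$-centered poset is Y-c.c., and every Y-c.c.\ poset is c.c.c. If $T$ has no uncountable chains, then $P(T)$ is Y-c.c. Finite support iterations of Y-c.c.\ posets are Y-c.c.
\end{fact}

Unboundedness will be preserved by a compactness argument of the kind introduced by Miller \cite{miller:measure}. The next definition is a variant of the Fr\'echet--Knaster property of \cite{bcm}.

\begin{definition}
A condition $q$ is a \emph{limit} of the conditions $\langle p_\ga:\ga\in S'\rangle$ if every extension of $q$ is compatible with $p_\ga$ for all but finitely many $\ga\in S'$. A poset \emph{has enough limits} if for all conditions $\langle p_\ga:\ga\in\gw_2\rangle$ there is $S\subset\gw_2$ of size $\aleph_2$ such that every infinite subset of $S$ has an infinite subset $S'$ for which $\langle p_\ga:\ga\in S'\rangle$ has a limit.
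\end{definition}

By the pigeonhole principle, posets of size $\leq\aleph_1$ have enough limits.

\begin{lemma}
\label{unbounded}
A poset with enough limits preserves the unboundedness of every $\leq^*$-increasing unbounded sequence $\langle f_\ga:\ga\in\gw_2\rangle$.
\end{lemma}

\begin{proof}
Let $\dot g$ be a name for a real, and suppose that some condition forces it to be a bound. After passing to a cofinal subsequence, there are a number $k$ and conditions $p_\ga$ forcing $f_\ga(m)\leq\dot g(m)$ for all $m\geq k$. Take $S$ as in the definition. The set $\{f_\ga:\ga\in S\}$ is unbounded, so $\{f_\ga(m):\ga\in S\}$ is infinite for some $m\geq k$. Find an infinite $S'\subset S$ on which the values $f_\ga(m)$ are distinct and the conditions $p_\ga$ have a limit. No extension of this limit can decide $\dot g(m)$, a contradiction.
\end{proof}

\begin{lemma}
\label{special}
Every tree $T$ without uncountable chains is specialized by a Y-c.c.\ poset with enough limits.
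\end{lemma}

\begin{proof}
For every downward closed chain $b\subset T$, including the empty one, add to $T$ infinitely many new leaves whose set of predecessors is $b$. The resulting tree $T'$ has no uncountable chains. So $P(T')$ is Y-c.c., and it specializes $T$.

Let conditions $p_\ga$ for $\ga\in\gw_2$ be given. Find $S$ of size $\aleph_2$ on which the domains form a $\Delta$-system and the conditions have a common restriction $p$ to the root. Since all nodes have countable height, we may also assume that the rest of the domain of $p_\ga$ is listed as $\langle t^k_\ga:k\in l\rangle$, where $l$, the height of $t^k_\ga$, and its color $n_k$ do not depend on $\ga\in S$.

Given an infinite subset of $S$, diagonalize to obtain a countably infinite subset $S'$ such that for every $k\in l$, each node lies strictly below $t^k_\ga$ either for all but finitely many $\ga\in S'$ or for only finitely many. The nodes of the first kind form a downward closed chain $b_k\subset T$. Extend $p$ to $q$ by giving, for each $k$, the color $n_k$ to an unused new leaf whose set of predecessors is $b_k$. This is a condition, since a node of the root which belongs to $b_k$ is below some $t^k_\ga$ and so does not have the color $n_k$.

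Let $q'\leq q$, let $t$ be in the domain of $q'$, and let $k\in l$. The nodes $t^k_\ga$ are distinct and of equal height, so $t\geq t^k_\ga$ holds for at most one $\ga$. If $t<t^k_\ga$ for infinitely many $\ga\in S'$, then $t\in b_k$, and the new leaf ensures that $q'(t)\neq n_k$. Thus $q'\cup p_\ga$ is a condition for all but finitely many $\ga\in S'$, and $q$ is a limit.
\end{proof}

The coding poset is modelled on Miller's forcings for the Borel hierarchy \cite{miller:borel}. Since $\baire$ embeds homeomorphically into $2^\gw$, it is enough to work in the latter space.

\begin{lemma}
\label{coding}
For every $A\subset 2^\gw$ there is a $\sigma$-centered poset with enough limits which adds a ${\bf\Sigma}^0_3$ set whose intersection with the ground model is $A$.
\end{lemma}

\begin{proof}
A condition is a triple $\langle s,u,v\rangle$ of finite sets with $s\subset\gw\times 2^{<\gw}$, $u\subset\gw\times 2^\gw$, $v\subset\gw\times A$ and $u\cap v=\emptyset$. An extension $\langle s',u',v'\rangle$ enlarges the three sets, subject to the rule that $s'\setminus s$ contains no pair $\langle n,x\rest m\rangle$ with $\langle n,x\rangle\in u$.

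For each condition choose a compact open set $K\subset\gw\times 2^\gw$ which contains $u$ and is disjoint from $v$. Conditions with the same $s$ and $K$ form a centered set, so the poset is $\sigma$-centered.

Let $s_G$ be the union of the first coordinates in a generic filter. We claim that the set
\[\{x\in 2^\gw:\exists n\ \exists^\infty m\ \langle n,x\rest m\rangle\in s_G\}\]
is as required. If $x$ is a ground model point outside $A$, then any pair $\langle n,x\rangle$ can be added to $u$, so $x$ is not in the set. If $x\in A$, then some pair $\langle n,x\rangle$ can be added to $v$. After that the pair never enters $u$, so $\langle n,x\rest m\rangle$ can always be added to $s$ for all large $m$. Thus $x$ is in the set.

Now let conditions $p_\ga=\langle s_\ga,u_\ga,v_\ga\rangle$ for $\ga\in\gw_2$ be given. Find $S$ of size $\aleph_2$ on which $s_\ga=s$, the set $K$ and the size of $u_\ga$ are constant, the sets $u_\ga$ form a $\Delta$-system, and the sets $v_\ga$ form a $\Delta$-system with root $v$. View each $u_\ga$ as a tuple in $K$. By compactness, every infinite subset of $S$ has an infinite subset $S'$ along which these tuples converge. Let $u\subset K$ be the set of entries of the limit tuple. It contains the root of the sets $u_\ga$, and $q=\langle s,u,v\rangle$ is a condition.

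Let $\langle s',u',v'\rangle\leq q$. By the convergence, for all but finitely many $\ga\in S'$ the set $s'\setminus s$ contains no pair $\langle n,x\rest m\rangle$ with $\langle n,x\rangle\in u_\ga$. By the choice of the $\Delta$-systems, for all but finitely many $\ga\in S'$ we have $u'\cap v_\ga=v'\cap u_\ga=\emptyset$. For such $\ga$, the triple $\langle s',u'\cup u_\ga,v'\cup v_\ga\rangle$ extends both $\langle s',u',v'\rangle$ and $p_\ga$. So $q$ is a limit.
\end{proof}

Limit stages are handled by a standard theorem.

\begin{fact}
\label{limit}
(Judah and Shelah, see \cite[Section 6.5]{bj}) Let $\vec f$ be a $\leq^*$-increasing unbounded sequence of increasing functions, of regular uncountable length. If all proper initial segments of a finite support c.c.c.\ iteration of limit length keep $\vec f$ unbounded, then so does the whole iteration.
\end{fact}

\section{The Y-c.c.\ extensions of Mitchell's model}

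It remains to secure item (2) of Lemma~\ref{list}. We weaken approachability to a notion which can be pulled back from a Y-c.c.\ extension, and then show that the weaker notion also fails in Mitchell's model.

\begin{definition}
Let $\vec b=\langle b_\xi:\xi\in\gw_2\rangle$ be a sequence of countable partial functions from $\gw_1$ to $\gw_2$. An ordinal $\gb\in\gw_2$ is \emph{traced} by $\vec b$ if there are an increasing continuous cofinal function $c:\gw_1\to\gb$ and a club $E\subset\gw_1$ such that
\[\forall\gd\in\gw_1\ \exists\xi\in\gb\quad c\rest(E\cap\gd)\subset b_\xi.\]
Let $(*)$ be the statement that no such sequence traces stationarily many ordinals.
\end{definition}

If $\gb$ is approachable by $\vec a$, then it is traced by the increasing enumerations of the closures of the sets $a_\xi$. So $(*)$ implies that $\gw_2$ is not partly approachable.

\begin{lemma}
\label{preserve}
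The statement $(*)$ is preserved by Y-c.c.\ forcing.
\end{lemma}

\begin{proof}
Let $P$ be Y-c.c.\ and let $\langle\dot b_\xi:\xi\in\gw_2\rangle$ be a sequence of names for countable partial functions from $\gw_1$ to $\gw_2$. Take an increasing continuous chain $\langle N_\gb:\gb\in\gw_2\rangle$ of elementary submodels of $H_\theta$ of size $\aleph_1$, containing $P$ and this sequence, with $\gw_1\cup\gb\subset N_\gb$. Let $\langle b'_\xi:\xi\in\gw_2\rangle$ list the countable partial functions from $\gw_1$ to $\gw_2$ in the union of the chain. By $(*)$ there is a club $C\subset\gw_2$ such that no $\gb\in C$ is traced by this list. We may assume that for $\gb\in C$, every listed function in $N_\gb$ has an index below $\gb$.

Suppose that a condition $p$ forces some $\gb\in C$ to be traced by $\langle\dot b_\xi:\xi\in\gw_2\rangle$. By the c.c.c., there is an increasing continuous cofinal $c:\gw_1\to\gb$ in the ground model. Any two such functions agree on a club, and every club of the extension contains a ground model club. So we may assume that for some ground model club $E$, the condition $p$ forces $c$ and $E$ to witness that $\gb$ is traced.

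Fix $\gd\in\gw_1$. Find $q\leq p$ and $\xi\in\gb$ such that $q\Vdash c\rest(E\cap\gd)\subset\dot b_\xi$. Take a countable $M\prec N_\gb$ containing $P$, $\dot b_\xi$ and all elements of $\gd\cup c''\gd$. Let $\mathcal F\in M$ be the filter which Y-c.c.\ provides for $M$ and $q$, and put
\[b=\{\langle i,\gamma\rangle\in\gw_1\times\gw_2:\|\dot b_\xi(i)=\gamma\|\in\mathcal F\}.\]
This is a function because $\mathcal F$ is a filter, and it is countable by the c.c.c. It belongs to $M$, hence to $N_\gb$. For $i\in E\cap\gd$, the Boolean value $\|\dot b_\xi(i)=c(i)\|$ lies in $M$ and above $q$, so $b(i)=c(i)$. As $\gd$ was arbitrary, $\gb$ is traced by the ground model list, a contradiction.
\end{proof}

Let $P$ be a poset and $Q$ a set. A \emph{reduction} of a condition $p$ to $Q$ is a condition $w\in P\cap Q$ such that every $w'\leq w$ in $P\cap Q$ is compatible with $p$. A condition is \emph{strongly $Q$-generic} if it forces that $\dot G\cap Q$ is a $V$-generic filter on $P\cap Q$. Every such condition has a reduction to $Q$.

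We use Mitchell's theorem together with the properties of the forcing from which it is proved. They are established in \cite{mitchell}, and again in the treatment by Gilton and Krueger \cite{gk}, where they are brought together in the proof of Theorem 16.8. The role of the first two items is explained in \cite{ck}.

\begin{fact}
\label{mitchell}
(Mitchell) Relative to a greatly Mahlo cardinal, it is consistent that there are a cardinal $\kappa$ and a poset $P$, preserving $\gw_1$ and forcing $\kappa=\gw_2$, with the following properties.
\begin{enumerate}
\item Any three pairwise compatible conditions have a common lower bound.
\item For stationarily many countable $M\prec H_\theta$, every condition in $M$ has a strongly $M$-generic extension.
\item Let $G\subset P$ be generic, and let $\langle a_\xi:\xi\in\kappa\rangle\in V[G]$ be a sequence of countable subsets of $\kappa$. Then $V[G]$ contains a club $D\subset\kappa$ such that for each $\gb\in D$ of cofinality $\gw_1$ there is a set $Q\in V$ as follows: $G$ contains a strongly $Q$-generic condition, $a_\xi\in V[G\cap Q]$ for all $\xi\in\gb$, and $\gb$ has cofinality greater than $\gw_1$ in $V[G\cap Q]$.
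\end{enumerate}
\end{fact}

The proof of the next lemma adapts Mitchell's proof of the approximation property. The difference is that the countable pieces of our function need not belong to $V[G\cap Q]$. They are only contained in functions from that model.

\begin{lemma}
\label{star}
The poset $P$ of Fact~\ref{mitchell} forces $(*)$.
\end{lemma}

\begin{proof}
Let $G$ be generic and let $\vec b\in V[G]$. Using a pairing function, apply item (3) to $\vec b$ and get a club $D$. Suppose that $\gb\in D$ is traced, with witnesses $c$ and $E$, and let $Q$ be as in (3). The partial function $x=c\rest E$ has range cofinal in $\gb$, and each $x\rest\gd$ for $\gd\in\gw_1$ is contained in a function from $V[G\cap Q]$. We will show that $x$ itself is contained in a partial function from $\gw_1$ to $\gb$ which lies in $V[G\cap Q]$. This contradicts the cofinality of $\gb$ in that model.

Fix a name $\dot x$ for $x$ and a strongly $Q$-generic $p_0\in G$ forcing these properties. Call $p\leq p_0$ \emph{rigid} if there are no conditions $s_0,s_1\leq p$ which have a common reduction to $Q$ and force $\dot x(i)=\gamma_0$ and $\dot x(i)=\gamma_1$ respectively, for some $i$ and some $\gamma_0\neq\gamma_1$.

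Suppose first that $G$ contains a rigid condition $p$. In $V[G\cap Q]$, let $x'$ be the set of pairs $\langle i,\gamma\rangle$ such that some $s\leq p$ forces $\dot x(i)=\gamma$ and has a reduction in $G\cap Q$. Since $G\cap Q$ is a filter and $p$ is rigid, $x'$ is a function. Every $s\in G$ has a reduction in $G\cap Q$, because the conditions which are either reductions of $s$ or incompatible with $s$ are dense in $P\cap Q$. Hence $x\subset x'$, as desired.

It remains to show that the rigid conditions are dense below $p_0$. Let $p_1\leq p_0$. By (2) there are a countable $M\prec H_\theta$ containing $P,Q,\dot x,p_1$ and a strongly $M$-generic $r\leq p_1$. Write $\gd=M\cap\gw_1$. Strengthening $r$, find a $P\cap Q$-name $\dot b$ for a function such that $r\Vdash\dot x\rest\gd\subset\dot b$. Let $p\in M$ be a reduction of $r$ to $M$. It is compatible with $p_1$, so we may assume that $p\leq p_1$.

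Suppose that $p$ is not rigid. By elementarity, $M$ contains witnesses $s_0,s_1,i,\gamma_0,\gamma_1$ and a common reduction $w$ of $s_0$ and $s_1$ to $Q$. In particular $i<\gd$. The conditions $w$ and $s_0$ have a common extension in $M$. It is below $p$, so it is compatible with $r$. Let $r'\leq r,w,s_0$. The condition $r'$ is strongly $Q$-generic and forces $\dot b(i)=\gamma_0$. So there is $w'\leq w$ in $P\cap Q$ which is compatible with $r'$ and forces $\dot b(i)=\gamma_0$ in the poset $P\cap Q$.

Now $w'$ is compatible with $r$ by its choice. It is compatible with $s_1$ because $w$ is a reduction of $s_1$ to $Q$. Finally, $s_1$ is compatible with $r$ because $p$ is a reduction of $r$ to $M$. By (1), the three conditions have a common lower bound. It forces both $\dot b(i)=\gamma_0$ and $\dot b(i)=\dot x(i)=\gamma_1$, a contradiction.
\end{proof}

\section{The main theorems}

\begin{proof}[Proof of Theorem~\ref{t1}]
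The cardinal $\fb$ is regular and uncountable, so item (1) follows from Lemmas~\ref{lower} and~\ref{upper} and Fact~\ref{shelah}(1). Moreover, if $\fb<\non(I)$, then $\fb=\aleph_2$ is not partly approachable. Fact~\ref{shelah}(2) then gives one direction of the equiconsistency.

For the other direction, use Lemma~\ref{star} to start with a model of $(*)$. Let $\lambda=(2^{\aleph_2})^+$, so that $\lambda^{\aleph_2}=\lambda$. Force with a finite support iteration of length $\lambda$. The first $\gw_2$ steps add Hechler reals, and produce a $\leq^*$-increasing unbounded sequence $\vec f=\langle f_\ga:\ga\in\gw_2\rangle$ of increasing functions. Each later step does one of the following:
\begin{itemize}
\item it bounds a set of $\aleph_1$ reals, by a $\sigma$-centered suborder of Hechler forcing of size $\aleph_1$;
\item it specializes a tree of size $\leq\aleph_2$ without uncountable chains, by Lemma~\ref{special};
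\item it codes a set of at most $\aleph_2$ reals, by Lemma~\ref{coding}.
\end{itemize}
The iterands are Y-c.c.\ and have size at most $\lambda$. Every subset of $\gw_2$ in the final model appears at an intermediate stage. So the usual bookkeeping ensures that every such set of reals, and a copy of every such tree, is treated at cofinally many stages. The final model then satisfies $\fb\geq\aleph_2$ and items (3) and (4) of Lemma~\ref{list}.

By Lemma~\ref{unbounded} and Fact~\ref{limit}, the sequence $\vec f$ stays unbounded, so $\fb=\aleph_2$. By Fact~\ref{ycc} and Lemma~\ref{preserve}, the statement $(*)$ still holds, so $\gw_2$ is not partly approachable. Lemma~\ref{list} now gives $\fb<\non(I)$.

Collapsing $\fc$ to $\aleph_3$ with conditions of size $\leq\aleph_2$ adds no $\gw_2$-sequences. This yields a model of $\fb=\aleph_2<\non(I)=\fc=\aleph_3$.
\end{proof}

A Borel version of the ideal $K_3$ of \cite{sz:duality} lets us pin down the larger value as well.

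\begin{corollary}
There is a Borel invariant $\fy$ such that $\fb<\fy$ is consistent relative to a greatly Mahlo cardinal, and implies that $\fb=\aleph_2$ and $\fy=\aleph_3$.
\end{corollary}

\begin{proof}
Read the functions $F_r$ as functions of two variables. Let $K$ be the Borel $\sigma$-ideal on $(\baire)^3$ generated by their graphs in all three directions. These graphs are meager, so $K$ is proper. By Kuratowski's theorem \cite{kuratowski}, a cube $Y^3$ is covered by countably many graphs of arbitrary functions in the three directions if and only if $|Y|\leq\aleph_2$. So ZFC proves $\non(K)\leq\aleph_3$, and equality holds in the model above, by item (4) of Lemma~\ref{list}. Let $\fy=\min(\non(I),\non(K))$. The minimum of the invariants given by $R_0$ and $R_1$ is a Borel invariant: relate $\langle x_0,x_1\rangle$ to $y$ if $x_0\mathrel{R_0}y$ or $x_1\mathrel{R_1}y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
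We use a standard consequence of condensation. If $\mu$ is regular and uncountable and $B\subset\mu$, then $L[B]$ has at most $\mu$ reals, and each of them lies in $L[B\cap\xi]$ for some $\xi<\mu$. Sequences of reals will be tacitly coded as sets of ordinals.

Let $R$ be the Borel relation defining $\fy$. Let $\kappa=\fb$ and fix a $\leq^*$-increasing unbounded sequence $\langle f_\ga:\ga\in\kappa\rangle$. Since $\kappa\neq\aleph_2$, there is a family $\cC$ as in Lemma~\ref{guess}. For $a\subset\kappa$, let $Z_a$ be the sequence $\langle f_\ga:\ga\in a\rangle$, reindexed by the ordertype of $a$. Fix $A\subset\gw_2$ such that $L[A]$ contains a Borel code for $R$ and computes $\gw_1$ and $\gw_2$ correctly.

By recursion choose a sequence $\vec r=\langle r_\xi:\xi\in\gw_2\rangle$ of reals so that $r_\xi\mathrel{R}y$ fails for every real $y$ in
\[\bigcup_{c\in\cC}L[A\cap\xi,Z_c,\vec r\rest\xi].\]
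This is possible, as each of these models has at most $\aleph_1$ reals and $|\cC|\leq\kappa<\fy$. For $c\in\cC$ let $N_c=L[A,Z_c,\vec r\,]$. This model satisfies $\fc\leq\aleph_2$. Any $\aleph_1$ of its reals lie in a single model $L[A\cap\xi,Z_c,\vec r\rest\xi]$, and then $r_\xi\in N_c$ is related to none of them. By Shoenfield absoluteness, $R$ has full domain in $N_c$. Hence $N_c\models\fy=\fc=\aleph_2$.

It remains to find $c\in\cC$ such that $Z_c$ is unbounded in $N_c$. If $\kappa=\gw_1$, then $c=\gw_1$ works. Suppose that $\kappa\geq\aleph_3$. For countable $a\subset\kappa$, the model $L[A,Z_a,\vec r\,]$ has at most $\aleph_2<\fb$ reals. So there is $\phi(a)\in\kappa$ such that none of them eventually dominates $f_{\phi(a)}$. Choose $c\in\cC$ for this function $\phi$.

Let $g\in N_c$ be a real, say $g\in L[A\cap\xi,Z_c,\vec r\rest\xi]$. There is a set $B\subset\gw_1$ in $L[A,\vec r\,]$ which codes $A\cap\xi$ and $\vec r\rest\xi$. Then $g\in L[B,Z_c]$. By condensation at $\gw_1$, there is a proper initial segment $a$ of $c$ such that $g\in L[B,Z_a]\subset L[A,Z_a,\vec r\,]$. Any $\ga\in c$ above $\phi(a)$ satisfies $f_\ga\not\leq^*g$. Thus $N_c\models\fb=\aleph_1$.
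\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Work in the compact space of linear orders on $\gw$. For an order $L$ and a real $f$, let $K_{L,f}$ be the set of all orders $L'$ such that either $L'$ has an infinite descending sequence $d\leq f$, or there is an isomorphism $h:L\to L'$ with $h\leq f$ and $h^{-1}\leq f$. The witnesses range over compact sets, so the relation $L'\in K_{L,f}$ is closed. Let $J$ be the $\sigma$-ideal generated by the compact sets $K_{L,f}$.

Every singleton is in $J$, and all wellorders in $K_{L,f}$ are isomorphic. So a set of wellorders of uncountably many ordertypes is $J$-positive, and $\non(J)=\aleph_1$.

Let $L$ range over one wellorder of each countably infinite ordertype, and let $f$ range over a pointwise dominating family of size $\fd$. The corresponding sets $K_{L,f}$ cover the space, so $\cov(J)\leq\fd$.

Conversely, for a permutation $\pi$ of $\gw$ let $L_\pi$ be the order of type $\gw$ enumerated by $\pi$. If $L_\pi\in K_{L,f}$, then $L=L_\tau$ for a unique permutation $\tau$, and $\pi\leq f\circ\tau$. For every real $g$ there is a permutation $\pi$ with $\pi(2n)\geq g(n)$ for all $n$. So for any cover of the space by generating sets, the associated functions $n\mapsto f(\tau(2n))$ form a dominating family. Hence $\cov(J)\geq\fd$.
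\end{proof}

\end{document}
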